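\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\V}{\mathcal V}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Cc}{\mathcal C}
\newcommand{\vp}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\w}{\mathbf{W}_{1,p}}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{defn}[theorem]{Definition}
\allowdisplaybreaks
\begin{document}
\title[Sub-natural growth terms of arbitrary sign]{Finite energy and bounded solutions of\\ elliptic equations with sub-natural\\ growth terms of arbitrary sign}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equation $-\Delta_p u=\sigma u^q$, $0<q<p-1$, in an arbitrary open set, where $\sigma$ is a sign-changing function, a signed measure, or any real distribution. For $p=2$ we find a necessary and sufficient condition for finite energy solvability: the integral of $\sigma$ along Brownian paths must have finite mean positive variation of order $2/(1-q)$. For locally bounded $\sigma$, the running maximum of the same integral gives an explicit pointwise bound of solutions, and extends the Brezis--Kamin criterion for bounded solutions to coefficients of arbitrary sign. All constants depend only on $q$. For every $1<p<n$ we prove uniqueness, and characterize in terms of Wolff potentials the distributions on $\R^n$ for which the problem is solvable for both $\sigma$ and $-\sigma$.
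\end{abstract}

\maketitle

\section{Introduction}\label{intro}

We consider the problem
\begin{equation}\label{eq1}
-\Delta_p u=\sigma\,u^q,\quad u\ge 0\quad\text{in }\Omega,
\end{equation}
in the sub-natural growth case $0<q<p-1$. Here $\Omega\subseteq\R^n$ is open, $1<p<n$, $\Delta_pu=\dv(|\nabla u|^{p-2}\nabla u)$, and the coefficient $\sigma$ has \emph{arbitrary sign}. A solution has finite energy if it lies in $L_0^{1,p}(\Omega)$, the completion of $C_0^\infty(\Omega)$ in the norm $\|\nabla u\|_p$.

For a measure $\sigma\ge0$ on $\R^n$, $\sigma\neq0$, Cao and Verbitsky \cite{CV1} proved that there is a nontrivial finite energy solution, necessarily unique, if and only if
\begin{equation}\label{cv}
\int_{\R^n}(\w\sigma)^{\frac{(1+q)(p-1)}{p-1-q}}\,d\sigma<\infty,
\end{equation}
where $\w\sigma$ is the Wolff potential,
$$
\w\sigma(x)=\int_0^\infty\Big(\frac{\sigma(B(x,t))}{t^{n-p}}\Big)^{\frac1{p-1}}\frac{dt}{t}.
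$$
Earlier, Brezis and Kamin \cite{BK} had shown for $p=2$ and locally bounded $\sigma\ge 0$ that a bounded positive solution exists exactly when the Newtonian potential of $\sigma$ is bounded. The theory has since been extended to solutions of infinite energy and to general domains \cite{CV2}, \cite{SV}, \cite{Ha}, \cite{PV}. These results all depend on the positivity of $\sigma$, which makes solutions superharmonic.

The indefinite problem goes back to Bandle, Pozio and Tesei \cite{BPT}; see the survey \cite{KRU1}, and \cite{KRU2} for $p\ne2$. There existence comes from boundedness or integrability assumptions on $\sigma$. Pointwise lower bounds for positive solutions with signed $\sigma$ are given in \cite{GV}. Criteria which take the cancellation in $\sigma$ into account are known at the natural growth rate $q=p-1$. They are the form boundedness theorem of Maz'ya and Verbitsky \cite{MV} and its extension to $p\neq2$ in \cite{JMV}, and they restrict $\sigma$ and $-\sigma$ at the same time. For $q<p-1$ we know of no earlier necessary and sufficient condition, even for $p=2$.

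In this paper we find such a condition for $p=2$, in every open set and for every distribution $\sigma$. For all $p$, we find the condition for solvability with both $\sigma$ and $-\sigma$.

We first have to exclude trivial solutions. When $\sigma$ changes sign, a nonzero solution may vanish on a whole component of $\{\sigma>0\}$, and then it carries no information about $\sigma$ there. For $\sigma\in L^\infty_{\rm loc}(\Omega)$, we call a weak solution \emph{proper} if $u>0$ a.e.\ on $\{\sigma>0\}$; this is the usual uniqueness class \cite{BPT}, \cite{KRU2}. For $\sigma\ge0$, $\sigma\ne0$, on $\R^n$, proper means nontrivial. Definition~\ref{def} extends this notion to all distributions.

Let $X_t$ be Brownian motion in $\R^n$ with generator $\Delta$, and let $m=\frac2{1-q}$. For $\sigma\in L^1_{\rm loc}(\Omega)$ and $T>0$, the \emph{positive $m$-variation} of the integral of $\sigma$ along a path is
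$$
V_T(\sigma,\Omega)=\sup\sum_i\Big(\int_{s_i}^{t_i}\sigma(X_t)\,dt\Big)_+^{m}.
$$
The supremum is over finite families of nonoverlapping intervals $[s_i,t_i]\subset[0,T]$ on which the path stays in $\Omega$. We set
\begin{equation}\label{V}
\V(\sigma,\Omega)=\sup_{T>0}\frac1T\int_{\R^n}\E_x\,V_T(\sigma,\Omega)\,dx.
\end{equation}
For a measure or a distribution $\sigma$, we set
\begin{equation}\label{Vdist}
\V(\sigma,\Omega)=\sup_{\ep>0}\V(\sigma*\eta_\ep,\Omega_\ep),
\end{equation}
where $\eta_\ep$ is a standard mollifier and $\Omega_\ep=\{x:\operatorname{dist}(x,\R^n\setminus\Omega)>\ep\}$. The two definitions agree on $L^1_{\rm loc}(\Omega)$ (Lemma~\ref{reduction}). We can now state the main theorem.

\begin{theorem}\label{main}
Let $p=2$, $n\ge3$, $0<q<1$, and let $\sigma$ be a real distribution on an open set $\Omega\subseteq\R^n$. Then \eqref{eq1} has a proper solution $u\in L_0^{1,2}(\Omega)$ if and only if $\V(\sigma,\Omega)<\infty$. This solution is unique, and
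$$
C^{-1}\,\V(\sigma,\Omega)\le\int_\Omega|\nabla u|^2\,dx\le C\,\V(\sigma,\Omega),
$$
where $C$ depends only on $q$.
\end{theorem}

Equivalently, $\V(\sigma,\Omega)^{1/m}$ is comparable to the best constant in the one-sided trace inequality
$$
\langle\sigma,|\vp|^{1+q}\rangle\le\kappa\,\|\nabla\vp\|_2^{1+q}.
$$
For $\sigma\ge0$ on $\R^n$, the supremum defining $V_T$ is attained on the single interval $[0,T]$, and by \cite{CV1} the condition $\V<\infty$ is then equivalent to \eqref{cv}. For signed $\sigma$, the direct analogue of \eqref{cv} does not control $\kappa$ (Remark~\ref{ex1}).

The proof is based on the running maximum
$$
Z=\sup_{0\le t<\zeta}\int_0^t\sigma(X_s)\,ds,
$$
where $\zeta$ is the exit time from $\Omega$. The distribution function of $Z$ solves a \emph{linear} equation which does not involve $q$, and from it one can build supersolutions to \eqref{eq1}. This also gives pointwise estimates. Let
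$$
\mathbf Z_q\sigma(x)=(1-q)\int_0^\infty\PP_x(Z>a)^{1-q}\,da.
$$

\begin{theorem}\label{pointwise}
Let $p=2$, $n\ge3$, $0<q<1$, and $\sigma\in L^\infty_{\rm loc}(\Omega)$.

{\rm(i)} If $\mathbf Z_q\sigma$ is locally bounded, then \eqref{eq1} has a proper solution. Whenever there is a proper solution, there is a minimal one $u$, and
$$
u^{1-q}\le\mathbf Z_q\sigma\quad\text{a.e. in }\Omega.
$$

{\rm(ii)} There is a bounded proper solution if and only if $K=\sup_{x\in\Omega}\E_xZ$ is finite. In this case the minimal one satisfies
$$
q(1-q)\,K\le\|u\|_\infty^{1-q}\le4K.
$$

{\rm(iii)} If $\sigma\ge0$, every proper solution satisfies
$$
u(x)^{1-q}\ge(1-q)\big(\E_xZ^{\frac1{1-q}}\big)^{1-q}.
$$
\end{theorem}

For $\sigma\ge0$, $\E_xZ$ is the Green potential of $\sigma$, so (ii) contains the criterion of \cite{BK}. In that case (i) and (iii) place $u^{1-q}/(1-q)$ between the Lebesgue norm $L^{1/(1-q)}$ and the Lorentz norm $L^{1/(1-q),1}$ of $Z$.

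Our last theorem is the sub-natural growth counterpart of \cite{MV}, \cite{JMV}. As usual, $p'=p/(p-1)$.

\begin{theorem}\label{wolff}
Let $1<p<n$, $0<q<p-1$, and let $\sigma$ be a real distribution on $\R^n$. The two equations $-\Delta_pu=\pm\,\sigma u^q$ both have proper solutions in $L_0^{1,p}(\R^n)$ if and only if $\sigma=\dv\Gamma$, where $\Gamma\in L^{p'}_{\rm loc}(\R^n)^n$, and $d\omega=|\Gamma|^{p'}dx$ satisfies
\begin{equation}\label{wolffcond}
\int_{\R^n}(\w\omega)^{\frac{q(p-1)}{p-1-q}}\,d\omega<\infty.
\end{equation}
In this case both solutions are unique, and one can take $\Gamma=\nabla\Delta^{-1}\sigma$.
\end{theorem}

For a single equation with $p\ne2$ we prove uniqueness, and show that existence is equivalent to a one-sided trace inequality (Theorem~\ref{existence}). We do not obtain an explicit analogue of \eqref{V} in that case.

The paper is organized as follows. In Sec.~\ref{preli} we define proper solutions and collect some auxiliary facts. Existence, minimality and uniqueness are treated in Sec.~\ref{energy}. Theorem~\ref{main} is proved in Sec.~\ref{variation}, and Theorem~\ref{pointwise} in Sec.~\ref{bounded}. Sec.~\ref{twosided} contains the proof of Theorem~\ref{wolff}, two examples, and an extension to operators with measurable coefficients.

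\section{Preliminaries}\label{preli}

Throughout, $r=1+q$, so that $1<r<p$. Sobolev functions are taken to be Borel and $p$-quasicontinuous. Sets of zero $p$-capacity are called polar, and q.e.\ means outside a polar set. A product of a negative power of $u\ge0$ and a factor containing $\nabla u$ is understood to be zero on $\{u=0\}$.

A nonnegative $u\in W^{1,p}_{\rm loc}(\Omega)$ is \emph{admissible} if $u^{-r}|\nabla u|^p\in L^1_{\rm loc}(\Omega)$. Since $0<qp'<r$, the field $u^{-q}|\nabla u|^{p-2}\nabla u$ then lies in $L^{p'}_{\rm loc}$, and we can define the distribution
$$
\Lc u=-\dv\big(u^{-q}|\nabla u|^{p-2}\nabla u\big)-q\,u^{-r}|\nabla u|^p.
$$
Formally, $\Lc u=-u^{-q}\Delta_pu$.

\begin{defn}\label{def}
Let $\sigma$ be a real distribution on $\Omega$. An admissible function $u$ is a \emph{supersolution} to \eqref{eq1} if $\Lc u\ge\sigma$. It is a \emph{proper solution} if, in addition, the nonnegative measure $\Lc u-\sigma$ is concentrated on $\{u=0\}$, for some quasicontinuous representative of $u$.
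\end{defn}

\begin{lemma}\label{testing}
Suppose that $\mu=g-\dv G$, where $g\in L^1_{\rm loc}$ and $G\in L^{p'}_{\rm loc}$, is a signed Radon measure. Then $\mu$ vanishes on polar sets, and
$$
\int f\,d\mu=\int(gf+G\cdot\nabla f)\,dx
$$
for every bounded $f\in W^{1,p}(\Omega)$ with compact support.
\end{lemma}

\begin{proof}
If $E$ is compact and polar, there are smooth $0\le f_j\le1$, equal to $1$ on $E$, with supports shrinking to $E$ and $\|\nabla f_j\|_p\to0$. Hence $\mu(E)=0$, and the first claim follows by inner regularity. For the second, a sequence of mollifications of $f$ converges to $f$ boundedly, q.e., and in $W^{1,p}$.
\end{proof}

The next lemma shows that Definition~\ref{def} agrees with the one in the Introduction, and includes the solutions of \cite{CV1}.

\begin{lemma}\label{weak}
Let $\sigma$ be a signed Radon measure vanishing on polar sets, and let $0\le u\in W^{1,p}_{\rm loc}(\Omega)\cap L^q_{\rm loc}(\Omega,d|\sigma|)$. Then $u$ is a proper solution if and only if \eqref{eq1} holds in the distributional sense and $u>0$ $d\sigma_+$-a.e.
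\end{lemma}

\begin{proof}
Suppose that \eqref{eq1} holds in the distributional sense. By Lemma~\ref{testing} we may test it with $\psi\,(u+\ep)^{-q}$, $\psi\in C_0^\infty(\Omega)$, which gives
\begin{equation}\label{Leps}
\Lc(u+\ep)=\sigma\,u^q(u+\ep)^{-q}.
\end{equation}
Testing \eqref{Leps} with $\psi^p$, $\psi\ge0$, and using Young's inequality, we get
$$
\frac q2\int\psi^p(u+\ep)^{-r}|\nabla u|^p\,dx\le\int\psi^p\,d|\sigma|+C\int(u+\ep)^{p-r}|\nabla\psi|^p\,dx.
$$
So $u$ is admissible, and letting $\ep\to0$ in \eqref{Leps} gives $\Lc u-\sigma=-\one_{\{u=0\}}\sigma$. Thus a distributional solution is proper exactly when $\sigma_+(\{u=0\})=0$.

It remains to see that a proper solution is a distributional one. Let $h$ equal $1$ on $[2\ep,1/\ep]$, vanish outside $[\ep,2/\ep]$, and be linear in between. Applying Lemma~\ref{testing} to $\Lc u$ and $f=\psi u^qh(u)$, we obtain
$$
\int|\nabla u|^{p-2}\nabla u\cdot\nabla(\psi h(u))\,dx=\int\psi\,h(u)\,u^q\,d\sigma.
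$$
Since $|h'(u)|\le C\ep^qu^{-r}+\ep$, the term with $h'$ tends to zero with $\ep$.
\end{proof}

We will use two pointwise inequalities, known as hidden convexity and Picone's inequality (see \cite{BF}). If $z=(\sum\lambda_iu_i^r)^{1/r}$, where $\lambda_i\ge0$ and the $u_i\ge0$ are Sobolev functions, then $\nabla z=\sum\lambda_i(u_i/z)^q\nabla u_i$. By H\"older's inequality,
\begin{equation}\label{convex}
|\nabla z|^r\le\sum\lambda_i|\nabla u_i|^r.
\end{equation}
Next, for $u,\phi\ge0$ let
$$
Q(u,\phi)=r\Big(\frac\phi u\Big)^q|\nabla u|^{p-2}\nabla u\cdot\nabla\phi-q\Big(\frac\phi u\Big)^r|\nabla u|^p,
$$
so that $\langle\Lc u,\phi^r\rangle=\int Q(u,\phi)\,dx$ and $Q(u,u)=|\nabla u|^p$. Young's inequality $rx^qy\le qx^r+y^r$ gives
\begin{equation}\label{picone}
Q(u,\phi)\le|\nabla u|^{p-r}|\nabla\phi|^r\le\frac{p-r}p|\nabla u|^p+\frac rp|\nabla\phi|^p.
\end{equation}

For $f\ge0$ we write $J(f)=\int|\nabla f^{1/r}|^p\,dx$. Let $\Cc(\Omega)$ be the class of nonnegative $f\in C_0^\infty(\Omega)$ with $f^{1/r}\in W^{1,p}(\Omega)$. By \eqref{convex} it is a convex cone. Every nonnegative $\psi\in C_0^\infty(\Omega)$ is a limit of the functions $\psi+\ep\eta^N\in\Cc(\Omega)$, where $N\ge r$ is an integer and $\eta\ge 0$ is a cutoff function equal to $1$ near the support of $\psi$. The integral form of \eqref{convex} shows that
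\begin{equation}\label{mollify}
J(f*\eta_\ep)\le J(f)
\end{equation}
whenever $f^{1/r}\in W^{1,p}(\R^n)$ has compact support. We denote by $\kappa=\kappa(\sigma,\Omega)\in[0,\infty]$ the least constant in the inequality
\begin{equation}\label{trace}
\langle\sigma,f\rangle\le\kappa\,J(f)^{r/p},\qquad f\in\Cc(\Omega).
\end{equation}

Finally, we recall a theorem of Cascante, Ortega and Verbitsky \cite{COV1}, \cite{COV2}. It is needed only in Sec.~\ref{twosided}.

\begin{theorem}\label{cov}
Let $1<p<n$, $0<s<p$, and let $\omega\ge0$ be a locally finite measure on $\R^n$. The inequality $\|\vp\|_{L^s(d\omega)}\le C\|\nabla\vp\|_p$ holds for all $\vp\in C_0^\infty(\R^n)$ if and only if $\int(\w\omega)^{\frac{s(p-1)}{p-s}}d\omega<\infty$.
\end{theorem}

\section{Existence, minimality and uniqueness}\label{energy}

In this section $1<p<n$, and $\sigma$ is any real distribution on $\Omega$. We start with a comparison principle.

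\begin{lemma}\label{comparison}
If $u\in L_0^{1,p}(\Omega)$ is a proper solution and $w$ is a supersolution to \eqref{eq1}, then $u\le w$ a.e.
\end{lemma}

\begin{proof}
Take $\vp_j\in C_0^\infty(\Omega)$ converging to $u$ in $L_0^{1,p}(\Omega)$, and let $u_j=\min(u,(\vp_j)_+)$. Then $u_j\to u$ in $L_0^{1,p}(\Omega)$, and we may assume that $u_j$ and $\nabla u_j$ converge a.e. The distribution $\Lc w-\Lc u$ is a signed Radon measure which is nonnegative on $\{u>0\}$. The function $(u_j^r-w^r)_+$ vanishes q.e.\ on $\{u=0\}$. Hence Lemma~\ref{testing} gives
$$
\int_{\{u_j>w\}}\big[\,|\nabla w|^p+Q(u,u_j)-Q(w,u_j)-Q(u,w)\big]\,dx\le0.
$$
By \eqref{picone}, the integrand is at least
$$
Q(u,u_j)-\frac rp|\nabla u_j|^p-\frac{p-r}p|\nabla u|^p.
$$
This tends to zero in $L^1(\Omega)$, since $u_j/u\to1$ boundedly on $\{u>0\}$. By Fatou's lemma,
$$
\int_{\{u>w\}}\big[\,|\nabla w|^p+|\nabla u|^p-Q(w,u)-Q(u,w)\big]\,dx\le0.
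$$
So a.e.\ on $\{u>w\}$ there is equality throughout \eqref{picone} for the pair $(u,w)$. That is, $|\nabla u|=|\nabla w|$ and $Q(u,w)=|\nabla u|^p$. But then, with $\theta=w/u<1$,
$$
|\nabla u|^p=Q(u,w)\le(r\theta^q-q\theta^r)|\nabla u|^p,\qquad r\theta^q-q\theta^r<1.
$$
Therefore $\nabla u=\nabla w=0$ a.e.\ on $\{u>w\}$, and $(u-w)_+$ is constant on each component of $\Omega$. If the constant were positive, then $\nabla u$ would vanish on that component. By Sobolev's inequality so would $u$, a contradiction.
\end{proof}

\begin{theorem}\label{existence}
Equation \eqref{eq1} has a proper solution $u\in L_0^{1,p}(\Omega)$ if and only if $\kappa=\kappa(\sigma,\Omega)<\infty$. This solution is unique, lies below every supersolution, and satisfies $\|\nabla u\|_p^{p-1-q}=\kappa$.
\end{theorem}

\begin{proof}
Uniqueness and minimality follow from Lemma~\ref{comparison}. If $u$ is a supersolution, then by \eqref{picone} and H\"older's inequality,
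\begin{equation}\label{necess}
\langle\sigma,f\rangle\le\langle\Lc u,f\rangle\le\|\nabla u\|_p^{p-r}J(f)^{r/p},\qquad f\in\Cc(\Omega).
\end{equation}
So $\kappa<\infty$ is necessary. If $\kappa=0$, then $\sigma\le0$, and $u=0$ is a proper solution. Suppose $0<\kappa<\infty$, and let $e=\kappa^{p/(p-r)}$. Choose $f_j=u_j^r\in\Cc(\Omega)$ with
$$
J(f_j)=e,\qquad\langle\sigma,f_j\rangle\to\kappa\,e^{r/p}=e.
$$

We first show that $u_j$ converges in $L_0^{1,p}(\Omega)$. For $\alpha,\beta\ge0$ with $\alpha^r+\beta^r=2$, and $\xi,\xi'\in\R^n$, let
$$
d=\tfrac12\big(|\xi|^p+|\xi'|^p\big)-\big|\tfrac12(\alpha^q\xi+\beta^q\xi')\big|^p.
$$
By H\"older's inequality and $r<p$, we have $d\ge0$, and $d=0$ only if $\xi=\xi'$. By compactness and homogeneity, for every $\ep>0$,
$$
|\xi-\xi'|^p\le\ep\,(|\xi|^p+|\xi'|^p)+C_\ep\,d.
$$
Apply this with $\xi=\nabla u_i$, $\xi'=\nabla u_j$, $\alpha=u_i/z$, $\beta=u_j/z$, where $z^r=\frac12(f_i+f_j)$. We get
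$$
\|\nabla u_i-\nabla u_j\|_p^p\le2\ep e+C_\ep\big[e-J\big(\tfrac12(f_i+f_j)\big)\big].
$$
The bracket is nonnegative, and by \eqref{trace} it tends to zero as $i,j\to\infty$. Thus $u_j\to u$ in $L_0^{1,p}(\Omega)$, and $\|\nabla u\|_p^p=e$. We may assume that $u_j\to u$ q.e.

Next, let $\psi=\phi^r\in\Cc(\Omega)$, $t>0$, and $z_t=(u^r+t\phi^r)^{1/r}$. The formula for $\nabla z$ preceding \eqref{convex} shows that $J(f_j+t\psi)\to\int|\nabla z_t|^p\,dx$. By \eqref{trace} and Young's inequality, $\langle\sigma,f\rangle\le\frac rpJ(f)+\frac{p-r}pe$ on $\Cc(\Omega)$. Taking $f=f_j+t\psi$ and letting $j\to\infty$, we obtain
$$
\langle\sigma,\psi\rangle\le\frac rp\int\frac{|\nabla z_t|^p-|\nabla u|^p}t\,dx.
$$
By \eqref{convex}, $|\nabla z_t|^p$ is convex in $t$, so the integrand decreases as $t\downarrow0$. Its limit is $\frac prQ(u,\phi)$. On $\{u>0\}$ this follows by differentiation, and on $\{u=0\}$ from $|\nabla z_t|^p=t^{p/r}|\nabla\phi|^p$. Hence
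$$
\langle\sigma,\psi\rangle\le\int Q(u,\phi)\,dx.
$$
Since $Q(u,\phi)\le C|\nabla u|^{p-r}|\nabla\phi|^r-\frac q2\psi u^{-r}|\nabla u|^p$, it follows that $u$ is admissible, and then that $\lambda=\Lc u-\sigma\ge0$.

Finally, by \eqref{necess},
$$
\int u_j^r\,d\lambda=\langle\Lc u,f_j\rangle-\langle\sigma,f_j\rangle\le e-\langle\sigma,f_j\rangle\to0.
$$
So the quasicontinuous representative $\liminf u_j$ of $u$ vanishes $d\lambda$-a.e.
\end{proof}

\section{The positive variation criterion}\label{variation}

In this section and the next, $p=2$ and
$$
m=\frac2{1-q},\qquad k=m-1=\frac{1+q}{1-q},\qquad b=\frac q{1-q}.
$$
The letter $C$ denotes constants depending only on $q$. We let $X_t$ run for all $t\in\R$: under $\PP_x$, the processes $(X_t)_{t\ge0}$ and $(X_{-t})_{t\ge0}$ are independent Brownian motions started at $x$. The infinite measure $\mathbf P=\int_{\R^n}\PP_x\,dx$ is invariant under time shifts, time reversal and spatial translations. The integral with respect to $\mathbf P$ is denoted by $\mathbf E$.

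By Theorem~\ref{existence}, Theorem~\ref{main} is equivalent to the estimates
\begin{equation}\label{goal}
C^{-1}\,\V(\sigma,\Omega)\le\kappa(\sigma,\Omega)^m\le C\,\V(\sigma,\Omega).
\end{equation}

\begin{lemma}\label{reduction}
Formula \eqref{Vdist} holds for $\sigma\in L^1_{\rm loc}(\Omega)$. Moreover, it is enough to prove \eqref{goal} for bounded $\sigma$ on a bounded smooth open set.
\end{lemma}

\begin{proof}
Let $\sigma\in L^1_{\rm loc}(\Omega)$. By Jensen's inequality, for each path $X$,
$$
V_T(\sigma*\eta_\ep,\Omega_\ep)[X]\le\int V_T(\sigma,\Omega)[X-y]\,\eta_\ep(y)\,dy.
$$
Translation invariance gives $\V(\sigma*\eta_\ep,\Omega_\ep)\le\V(\sigma,\Omega)$. Conversely, we have $\mathbf E\int_0^T|g(X_t)|\,dt=T\|g\|_1$. So along a sequence $\ep\to0$, for $\mathbf P$-a.e.\ path, $\sigma*\eta_\ep(X_t)\to\sigma(X_t)$ in $L^1$ of every closed subinterval of $[0,T]$ on which the path stays in $\Omega$. Hence $V_T(\sigma,\Omega)\le\liminf V_T(\sigma*\eta_\ep,\Omega_\ep)$, and Fatou's lemma gives \eqref{Vdist}.

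For any distribution $\sigma$, \eqref{mollify} yields $\kappa(\sigma,\Omega)=\sup_\ep\kappa(\sigma*\eta_\ep,\Omega_\ep)$. Finally, both $\kappa$ and $\V$ on $\Omega_\ep$ are the suprema of their values on smooth open sets $D\Subset\Omega_\ep$.
\end{proof}

We begin with the left inequality in \eqref{goal}. Let $u$ be a proper solution in an open set $D$, with $\sigma\in L^\infty_{\rm loc}(D)$. By Lemma~\ref{weak} and elliptic regularity, $u\in W^{2,s}_{\rm loc}(D)$ for all $s<\infty$. For $\ep>0$ put
$$
v=\frac{(u+\ep)^{1-q}}{1-q},\qquad\sigma^\ep=\frac{\sigma\,u^q}{(u+\ep)^q}.
$$
This substitution is classical; cf.\ \cite{BPT}, \cite{BK}. Identity \eqref{Leps} reads $-\Delta v-b|\nabla v|^2/v=\sigma^\ep$. As $\ep\to0$, $\sigma^\ep$ converges locally boundedly to $\sigma\one_{\{u>0\}}$, which is at least $\sigma$ a.e. It\^o's formula, which applies to $W^{2,s}_{\rm loc}$ functions for large $s$ \cite{Kr}, gives
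\begin{equation}\label{ito}
\int_s^t\sigma^\ep(X_\tau)\,d\tau=Y_t-Y_s-v(X_t)+v(X_s)
\end{equation}
on every interval $[s,t]\subset[0,\infty)$ on which the path stays in $D$. Here
\begin{equation}\label{Y}
dY=dM-b\,\frac{|\nabla v|^2}v(X_t)\,dt,\qquad dM=\nabla v(X_t)\cdot dX_t,
\end{equation}
and $d\langle M\rangle=2|\nabla v|^2(X_t)\,dt$.

The next proof combines the time reversal device of Lyons and Zheng \cite{LZ} with a one-sided form of the counting argument behind L\'epingle's inequality \cite{Le}, \cite{PX}.

\begin{lemma}\label{upper}
Let $D$ be a bounded smooth open set, and $\sigma\in L^\infty(D)$. Then $\V(\sigma,D)\le C\kappa(\sigma,D)^m$.
\end{lemma}

\begin{proof}
Here $\kappa<\infty$ by Sobolev's inequality. Let $u$ be the solution from Theorem~\ref{existence}, extended by zero. Then $\nabla v\in L^2(\R^n)$ and $v$ is bounded away from zero, so \eqref{Y} defines $Y$ on $[0,T]$ for a.e.\ starting point. Let $V^+(Y)=\sup\sum(Y_{t_i}-Y_{s_i})_+^m$, over all finite families of nonoverlapping intervals in $[0,T]$.

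Let $\widehat Y$ be the same functional of the reversed path $X_{T-t}$. When we add \eqref{ito} to the corresponding identity for the reversed path, the terms with $v$ cancel:
$$
2\int_s^t\sigma^\ep(X_\tau)\,d\tau=(Y_t-Y_s)+(\widehat Y_{T-s}-\widehat Y_{T-t}).
$$
By convexity and reversibility,
\begin{equation}\label{reversal}
\mathbf E\,V_T(\sigma^\ep,D)\le\tfrac12\,\mathbf E\big[V^+(Y)+V^+(\widehat Y)\big]=\mathbf E\,V^+(Y).
\end{equation}

Fix $a>0$ and let $\tau_0=0$. Given $\tau_i$, put $R_t=Y_t-\min_{[\tau_i,t]}Y$, and let $\tau_{i+1}$ be the first time $t>\tau_i$ at which $R_t=a$. Let $N_a$ be the number of $i\ge1$ with $\tau_i\le T$. There are at most $N_a$ nonoverlapping intervals over which $Y$ increases by $a$ or more. Therefore
\begin{equation}\label{count}
V^+(Y)\le m\int_0^\infty a^{m-1}N_a\,da.
\end{equation}
The running minimum moves only when $R=0$. So on $[\tau_i,\tau_{i+1}]$,
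$$
d(R^{m+1})=(m+1)R^m\,dM+(m+1)R^{m-1}\Big(m-\frac{bR}v\Big)|\nabla v|^2\,dt.
$$
Here $R\le a$, and the drift is positive only if $R<mv/b$. Hence the drift is at most $C\min(a,v)^{m-1}|\nabla v|^2$. Taking expectations over $[\tau_i\wedge T,\tau_{i+1}\wedge T]$, summing over $i$, and integrating over the starting point, we get
$$
a^{m+1}\,\mathbf EN_a\le CT\int_D\min(a,v)^{m-1}|\nabla v|^2\,dx.
$$
Since $m>2$, we have $\int_0^\infty a^{-2}\min(a,v)^{m-1}da=\frac{m-1}{m-2}v^{m-2}$. Also, $v^{m-2}|\nabla v|^2=(1-q)^{2-m}|\nabla u|^2$. By \eqref{reversal} and \eqref{count},
$$
\mathbf E\,V_T(\sigma^\ep,D)\le CT\int_D|\nabla u|^2\,dx=CT\kappa^m.
$$
As $V_T(\sigma,D)\le\liminf_{\ep\to0}V_T(\sigma^\ep,D)$, Fatou's lemma finishes the proof.
\end{proof}

For the opposite inequality we use the distribution of the running maximum. In the rest of this section, $D$ is a bounded smooth open set, $\sigma$ is a bounded Borel function on $D$, $\zeta$ is the exit time from $D$, and $Z=\max_{0\le t\le\zeta}\int_0^t\sigma(X_s)\,ds$. Since $Z\le\|\sigma\|_\infty\zeta$, the tail $\PP_x(Z>a)$ decays exponentially, uniformly in $x$.

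For $\delta>0$, fix a smooth nondecreasing function $\chi$ which is $0$ on $(-\infty,0]$ and $1$ on $[\delta,\infty)$. Set
$$
F(x,a)=\E_x\,\chi(Z-a),\qquad x\in D,\quad a\in\R.
$$
Then $F=1$ for $a\le-\delta$, and
\begin{equation}\label{Ftail}
\PP_x(Z\ge a+\delta)\le F(x,a)\le\PP_x(Z>a).
\end{equation}
The operators $\nabla$ and $\Delta$ act in $x$. The equation in the next lemma is of the forward--backward type familiar from the fluctuation theory of additive functionals \cite{BRW}.

\begin{lemma}\label{linear}
For every $s<\infty$, the norm of $F(\cdot,a)$ in $W^{2,s}(D)$ is bounded in $a$, and decays exponentially as $a\to+\infty$. Moreover,
\begin{equation}\label{Feq}
\sigma\,\partial_aF-\Delta F\ge0\quad\text{a.e. in }D.
\end{equation}
If $a\ge0$, then equality holds, and $F(\cdot,a)=0$ on $\partial D$.
\end{lemma}

\begin{proof}
Let $A_t=\int_0^t\sigma(X_s)\,ds$, and $Z_t=\max_{[t,\zeta]}A-A_t$ for $0\le t\le\zeta$. The function $Z_t$ is Lipschitz, with $Z_0=Z$ and $Z_\zeta=0$. The maximum is nonincreasing in $t$, and locally constant where $Z_t>0$. Thus $-Z_t'\ge\sigma(X_t)$ a.e., with equality where $Z_t>0$. Also, $Z_t'=0$ a.e.\ on $\{Z_t=0\}$. Hence
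$$
-Z_t'=\sigma(X_t)+\sigma_-(X_t)\,\one_{\{Z_t=0\}}\quad\text{for a.e. }t.
$$
Multiply by $\chi'(Z_t-a)$, integrate over $[0,\zeta]$, and use the Markov property at time $t$. With $G$ the Green operator of $D$, we get
$$
F(\cdot,a)=\chi(-a)+G\big[-\sigma\,\partial_aF+\chi'(-a)\,\sigma_-\,\PP_{\cdot}(Z=0)\big].
$$
The function in brackets is bounded, and its supremum norm decays exponentially as $a\to+\infty$. Its second term is nonnegative, and $\chi(-a)=\chi'(-a)=0$ for $a\ge0$. All the claims follow.
\end{proof}

By \eqref{Feq}, for every nondecreasing $H\in C^2[0,1]$,
\begin{equation}\label{Heq}
-\sigma\,\partial_aH(F)\le-\Delta H(F)+H''(F)\,|\nabla F|^2.
\end{equation}
For concave $H$ the last term is nonpositive, and it will take the place of the positivity of $\sigma$. We next bound a weighted energy of $F$ by $\V$.

\begin{lemma}\label{energyF}
Let $g_\delta(x)=\int_0^\infty|\nabla F(x,a)|^2\,a^k\,da$. Then
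$$
\lim_{\delta\to0}\int_Dg_\delta\,dx\le\V(\sigma,D).
$$
\end{lemma}

\begin{proof}
For $a\ge0$, Lemma~\ref{linear} gives $\int_D|\nabla F|^2dx=-\frac12\frac d{da}\int_D\sigma F^2dx$. Integrating by parts in $a$ and using \eqref{Ftail}, we find
$$
\int_Dg_\delta\,dx=\frac k2\int_D\sigma\int_0^\infty F^2a^{k-1}\,da\,dx\ \longrightarrow\ \frac I2,
$$
where
$$
I=\int_D\sigma(x)\,\E_x\min(Z,\widetilde Z)^k\,dx,
$$
and $\widetilde Z$ is an independent copy of $Z$. We will realize $\widetilde Z$ on the past of the path.

Call a component $(\alpha,\beta)$ of $\{t\in\R:X_t\in D\}$ an excursion. On an excursion, let $A_t$ be a primitive of $\sigma(X_t)$, and set
$$
Z_t=\max_{[t,\beta]}A-A_t,\qquad\widetilde Z_t=A_t-\min_{[\alpha,t]}A.
$$
For $x\in D$, the variables $Z_0$ and $\widetilde Z_0$ are independent copies of $Z$ under $\PP_x$. By shift invariance,
\begin{equation}\label{stationary}
TI=\mathbf E\int_0^T\one_D(X_t)\min(Z_t,\widetilde Z_t)^k\,\sigma(X_t)\,dt.
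\end{equation}

Within an excursion, consider a component $(s,t)$ of the open set where both $Z$ and $\widetilde Z$ are positive. There the maximum and the minimum above are constant. So $Z+\widetilde Z$ equals a constant $S$, and $d\widetilde Z=dA$. At each endpoint, $\widetilde Z$ is $0$ or $S$. Hence
$$
\int_s^t\min(Z,\widetilde Z)^k\,dA=\int_{\widetilde Z_s}^{\widetilde Z_t}\min(y,S-y)^k\,dy\le(A_t-A_s)_+^m,
$$
because the middle integral is positive only if $A_t-A_s=S$, and never exceeds $S^{k+1}=S^m$.

Summing over these components, we see that the excursions contained in $[0,T]$ contribute at most $V_T(\sigma,D)$ to the time integral in \eqref{stationary}. There remain at most two excursions, containing $0$ or $T$. Each contributes at most $\|\sigma\|_\infty^m(\beta-\alpha)^m$. Since $D$ is bounded, the $\mathbf E$-integral of these two terms is at most a finite constant independent of $T$. Dividing by $T$ and letting $T\to\infty$, we obtain $I\le\V(\sigma,D)$.
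\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemmas~\ref{reduction} and \ref{upper}, it remains to prove $\kappa(\sigma,D)^m\le C\V$, where $\V=\V(\sigma,D)$. Let $f=\vp^r\in\Cc(D)$. Take $H(y)=2y-y^2$ in \eqref{Heq}, multiply by $f$, and integrate over $x\in D$ and $a>-\delta$. Since $H(1)-H(0)=1$, $0\le H'\le2$ and $H''=-2$, we get
$$
\int_D\sigma f\,dx\le2\int_D\int_{-\delta}^\infty\big(|\nabla F||\nabla f|-f\,|\nabla F|^2\big)\,da\,dx.
$$
The integrand vanishes where $f=0$. Elsewhere we split the inner integral at $a_0=\lambda\,\vp(x)^{1-q}$, with $\lambda>0$ to be chosen.

For $a<a_0$ we bound the integrand by $|\nabla f|^2/(4f)=\frac{r^2}4\vp^{q-1}|\nabla\vp|^2$. The quotient $|\nabla f|^2/f$ is bounded, since $f\ge0$ is smooth with compact support. So this range contributes at most $C\lambda J(f)+O(\delta)$.

For $a>a_0$ we drop the negative term. Since $k-1=2b>0$, the Cauchy--Schwarz inequality gives
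$$
|\nabla f|\int_{a_0}^\infty|\nabla F|\,da\le C\vp^q|\nabla\vp|\,a_0^{-b}g_\delta^{1/2}=C\lambda^{-b}|\nabla\vp|\,g_\delta^{1/2}.
$$
Integrating in $x$, letting $\delta\to0$, and using Lemma~\ref{energyF}, we arrive at
$$
\int_D\sigma f\,dx\le C\lambda J(f)+C\lambda^{-b}\big(J(f)\,\V\big)^{1/2}.
$$
The infimum of the right-hand side over $\lambda>0$ is $C\,\V^{1/m}J(f)^{r/2}$. This proves \eqref{goal}.
\end{proof}

\section{Pointwise estimates and bounded solutions}\label{bounded}

A different choice of $H$ in \eqref{Heq} produces an explicit supersolution.

\begin{lemma}\label{super}
Let $D$ be a bounded smooth open set, $\sigma\in L^\infty(D)$, and let $\mathbf Z_q\sigma$ be defined with the exit time from $D$. Then $(\mathbf Z_q\sigma)^{1/(1-q)}$ is a supersolution to \eqref{eq1} in $D$.
\end{lemma}

\begin{proof}
Let $H(y)=(y+\ep)^{1-q}$, so that $H''=-b\,(H')^2/H$. For $L>0$, put $w=\int_{-\delta}^LH(F)\,da$. By the Cauchy--Schwarz inequality,
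$$
4|\nabla\sqrt w|^2=\frac{|\nabla w|^2}w\le\int_{-\delta}^L\frac{H'(F)^2}{H(F)}|\nabla F|^2\,da.
$$
Integrating \eqref{Heq} in $a$, we therefore get, for $0\le\psi\in C_0^\infty(D)$,
$$
4b\int\psi\,|\nabla\sqrt w|^2dx\le-\int w\,\Delta\psi\,dx-\int\psi\,\sigma\,\big[H(1)-H(F(x,L))\big]\,dx.
$$
Let $\ep\to0$, then $L\to\infty$, then $\delta\to0$. By \eqref{Ftail} the convergence of $w$ is bounded at each step, and the final limit is $w_0=\mathbf Z_q\sigma/(1-q)$. The bracket tends to $1$. By weak lower semicontinuity, $\sqrt{w_0}\in W^{1,2}_{\rm loc}(D)$ and
$$
-\Delta w_0-4b\,|\nabla\sqrt{w_0}|^2\ge\sigma.
$$
Since $w_0$ is bounded, the chain rule shows that $W=((1-q)w_0)^{1/(1-q)}$ is admissible, and that the left-hand side equals $\Lc W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{pointwise}]
(i) Let $D_j\Subset\Omega$ be smooth open sets increasing to $\Omega$, and let $u_j\in L_0^{1,2}(D_j)$ be the proper solution in $D_j$. By Lemma~\ref{comparison}, the $u_j$ increase and lie below every supersolution in $\Omega$. Since $Z$ increases with the domain, Lemmas~\ref{comparison} and \ref{super} also give $u_j^{1-q}\le\mathbf Z_q\sigma$. Proper solutions are continuous, so under either hypothesis $u=\lim u_j$ is locally bounded. It solves \eqref{eq1} in the distributional sense, hence lies in $W^{1,2}_{\rm loc}(\Omega)$, and it is positive a.e.\ on $\{\sigma>0\}$. By Lemma~\ref{weak} it is a proper solution. It is minimal, and obeys the required bound.

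(ii) Suppose $0<K<\infty$; the case $K=0$ is immediate from (i). Then $\PP_x(Z>2K)\le\frac12$ for all $x\in\Omega$. As in Khas'minskii's lemma, the strong Markov property at the first time the integral exceeds $2K(j-1)$ gives $\PP_x(Z>2Kj)\le2^{-j}$ by induction. Hence
$$
\mathbf Z_q\sigma\le\frac{2K(1-q)}{1-2^{q-1}}\le4K,
$$
and (i) applies.

Conversely, let $u$ be a bounded proper solution. We use \eqref{ito} and \eqref{Y} with $D=\Omega$ and $Y_0=M_0=0$. With $\bar v=\sup v$ and $\lambda=b/\bar v$,
$$
\int_0^t\sigma^\ep(X_s)\,ds\le\bar v+M_t-\frac\lambda2\langle M\rangle_t,\qquad t<\zeta.
$$
The process $\exp(\lambda M-\frac{\lambda^2}2\langle M\rangle)$ is a positive local martingale up to time $\zeta$. So the supremum of $M-\frac\lambda2\langle M\rangle$ exceeds $a$ with probability at most $e^{-\lambda a}$. Thus the expected supremum of the left-hand side is at most $\bar v+\bar v/b=\bar v/q$. Letting $\ep\to0$ and using Fatou's lemma, we get $q(1-q)\,\E_xZ\le\|u\|_\infty^{1-q}$.

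(iii) Let $U_t=v(X_t)+\int_0^t\sigma^\ep(X_s)\,ds$. Then $dU=dY$ by \eqref{ito}, and $U_t\ge v(X_t)$ because $\sigma\ge0$. The drift of $U^{1+b}$ is
$$
b(1+b)\,U^b\,|\nabla v|^2\Big(\frac1U-\frac1v\Big)\le0.
$$
By optional stopping and Fatou's lemma, $v(x)^{1+b}\ge\E_x\big(\int_0^\zeta\sigma^\ep(X_s)\,ds\big)^{1+b}$. Since $1+b=\frac1{1-q}$, the claim follows as $\ep\to0$.
\end{proof}

\section{The Wolff potential criterion}\label{twosided}

We return to general $1<p<n$, with $\Omega=\R^n$. As in \cite{MV}, we pass from $\sigma$ to $\nabla\Delta^{-1}\sigma$ by means of weighted estimates for singular integrals. Constants may now depend on $n$, $p$ and $q$.

\begin{lemma}\label{linearize}
Suppose $\kappa=\max\{\kappa(\sigma,\R^n),\kappa(-\sigma,\R^n)\}<\infty$. Let $\Phi>0$ be a Lipschitz function which tends to zero at infinity. Then
$$
|\langle\sigma,h\rangle|\le C\kappa\,\|\nabla\Phi\|_p^q\,\|\Phi^{-q}\nabla h\|_p,\qquad h\in C_0^\infty(\R^n).
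$$
\end{lemma}

\begin{proof}
Let $\phi=(\Phi-c)_+$, with $c>0$ so small that $\phi\ge\Phi/2$ on the support of $h$. For $\lambda>0$, the functions $f_\pm=\phi^r+\lambda h_\pm$ have compact support, and
$$
|\nabla f_\pm^{1/r}|\le|\nabla\Phi|+2^q\lambda\,\Phi^{-q}|\nabla h|.
$$
Apply \eqref{trace} for $\pm\sigma$ to the mollifications of $f_+$ and $f_-$, and use \eqref{mollify}. Since $f_+-f_-=\lambda h$, we get in the limit
$$
\lambda\,|\langle\sigma,h\rangle|\le C\kappa\,\big(\|\nabla\Phi\|_p+\lambda\|\Phi^{-q}\nabla h\|_p\big)^{1+q}.
$$
It remains to choose $\lambda$ so that the two terms in parentheses are equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{wolff}]
Let $s=qp'$. Then $0<s<p$ and $\frac{s(p-1)}{p-s}=\frac{q(p-1)}{p-1-q}$. By Theorem~\ref{cov}, condition \eqref{wolffcond} is equivalent to the existence of a constant $c$ such that
\begin{equation}\label{Gtrace}
\big\|\,|\vp|^q\,\Gamma\big\|_{p'}\le c\,\|\nabla\vp\|_p^q,\qquad\vp\in C_0^\infty(\R^n).
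\end{equation}
By Fatou's lemma, \eqref{Gtrace} extends to $\vp\in L_0^{1,p}(\R^n)$. If it holds and $\sigma=\dv\Gamma$, then for $f=\vp^r\in\Cc(\R^n)$,
$$
|\langle\sigma,f\rangle|\le r\int\vp^q\,|\Gamma|\,|\nabla\vp|\,dx\le rc\,J(f)^{r/p}.
$$
Theorem~\ref{existence} now gives existence and uniqueness for both signs.

Conversely, suppose that both solutions exist, so that the constant $\kappa$ of Lemma~\ref{linearize} is finite. Fix $t$ with $\max(1,s)<t<p$. Given $0\ne\vp\in C_0^\infty(\R^n)$, let $\Phi=(\mathcal M|\vp|^t)^{1/t}$, where $\mathcal M$ is the centered Hardy--Littlewood maximal operator. Then $\Phi\ge|\vp|$, and $\Phi$ is comparable to $(1+|x|)^{-n/t}$, with constants depending on $\vp$. As in \cite{Kin},
$$
|\Phi(\cdot+y)-\Phi|\le\big(\mathcal M|\vp(\cdot+y)-\vp|^t\big)^{1/t}.
$$
So $\Phi$ is Lipschitz, and the maximal theorem in $L^{p/t}$ gives $\|\nabla\Phi\|_p\le C\|\nabla\vp\|_p$.

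Since $s<t$, the Coifman--Rochberg theorem shows that $\Phi^s$ is an $A_1$ weight. Hence $\Phi^{-qp}=(\Phi^s)^{1-p}$ is an $A_p$ weight, with constant independent of $\vp$, and the Calder\'on--Zygmund operator $\nabla\Delta^{-1}\dv$ is bounded on $L^p(\Phi^{-qp}dx)$ uniformly in $\vp$ (see \cite{St}, Ch.~V).

Let $\Theta\in C_0^\infty(\R^n)^n$ and $h=\Delta^{-1}\dv\Theta$. Then $h=O(|x|^{1-n})$ and $\nabla h=O(|x|^{-n})$ at infinity. Let $h_R=\psi(\cdot/R)\,h$, where $\psi\in C_0^\infty(\R^n)$ equals $1$ on the unit ball. Because $t>qp'$, as $R\to\infty$,
$$
\|\Phi^{-q}\nabla(h-h_R)\|_p^p=O\Big(\int_{|x|>R}|x|^{\frac{nqp}t-np}\,dx\Big)\to0.
$$
By Lemma~\ref{linearize}, the limit
$$
\langle\Gamma,\Theta\rangle=-\lim_{R\to\infty}\langle\sigma,h_R\rangle
$$
exists. It does not depend on $\vp$, and is what we mean by $\Gamma=\nabla\Delta^{-1}\sigma$. Taking for $\Theta$ the gradient of a test function, we see that $\dv\Gamma=\sigma$. Moreover,
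$$
|\langle\Gamma,\Theta\rangle|\le C\kappa\,\|\nabla\Phi\|_p^q\,\|\Phi^{-q}\nabla h\|_p\le C\kappa\,\|\nabla\vp\|_p^q\,\|\Phi^{-q}\Theta\|_p.
$$
By duality, $\Gamma\in L^{p'}_{\rm loc}$ and $\|\Phi^q\Gamma\|_{p'}\le C\kappa\|\nabla\vp\|_p^q$. This implies \eqref{Gtrace}.
\end{proof}

The next two examples concern $p=2$. They show that two natural substitutes for $\V$ fail to estimate $\kappa$. In both, $0\le\eta\le1$ is a fixed nonzero test function on $\R^n$.

\begin{rmk}\label{ex1}
For $\sigma=-\Delta U$, the direct analogue of the integral in \eqref{cv} is
$$
\int|U|^{k-1}U\,\sigma\,dx=k\int|U|^{k-1}|\nabla U|^2dx.
$$
Let $U=N^{-\alpha}\eta\sin Nx_1$, with $1-q<\alpha<1$. As $N\to\infty$, this integral is $O(N^{2-\alpha m})$, so it tends to zero, as does $\|U\|_\infty$. Nevertheless $\kappa(\sigma,\R^n)\to\infty$. Indeed, fix $f_0\in\Cc(\R^n)$ with $f_0\ge2$ on the support of $\eta$, and let $f=f_0+N^{-1}\eta\sin Nx_1$. Then $J(f)$ stays bounded, while $\langle\sigma,f\rangle\sim\frac12N^{1-\alpha}\|\eta\|_2^2$.
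\end{rmk}

\begin{rmk}\label{ex2}
Nor can $\kappa$ be estimated sharply by applying Theorem~\ref{wolff} to a majorant of $\sigma$. For $A>0$, let $\Gamma=A\,\eta\sin(Nx_1)\,e_1$ and
$$
\sigma=\dv\Gamma-qA^{\frac{1-q}q}|\Gamma|^2.
$$
Young's inequality gives $\langle\sigma,\vp^r\rangle\le A^{q-1}\int|\Gamma|^{1-q}|\nabla\vp|^r\,dx$. So $\kappa(\sigma,\R^n)\le\|\eta\|_2^{1-q}$ for all $A$ and $N$. On the other hand, for $h=N^{-1}\eta\,(1+\cos Nx_1)\ge0$ we have $\langle\sigma,h\rangle\to\frac A2\|\eta\|_2^2$ as $N\to\infty$. By Lemma~\ref{linearize}, for large $N$ every distribution $\tau\ge\sigma$ has $\max_\pm\kappa(\pm\tau,\R^n)\ge cA$, with $c>0$ independent of $A$.
\end{rmk}

\begin{rmk}
Let $\mathbf A(x)$ be a symmetric, bounded, measurable and uniformly elliptic matrix, and let $\mathcal A(x,\xi)=(\mathbf A(x)\xi\cdot\xi)^{(p-2)/2}\mathbf A(x)\xi$. The proofs of Lemma~\ref{weak} and of the results in Sec.~\ref{energy} are unchanged if gradients at $x$ are measured in the inner product given by $\mathbf A(x)$. This changes $\kappa$ only by a bounded factor. Hence Theorems~\ref{main} and \ref{wolff} hold for $\dv\mathcal A(x,\nabla u)$ in place of $\Delta_pu$, with the same conditions on $\sigma$ and with constants depending also on the ellipticity. In particular, $\V$ is still computed along ordinary Brownian paths.
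\end{rmk}

\begin{thebibliography}{COV2}

\bibitem[BPT]{BPT} C. Bandle, M. A. Pozio, and A. Tesei, \emph{The asymptotic behavior of the solutions of degenerate parabolic equations}, Trans. Amer. Math. Soc. \textbf{303} (1987), 487--501.

\bibitem[BRW]{BRW} M. T. Barlow, L. C. G. Rogers, and D. Williams, \emph{Wiener--Hopf factorization for matrices}, S\'eminaire de Probabilit\'es XIV, Lecture Notes in Math. \textbf{784}, Springer, 1980, 324--331.

\bibitem[BF]{BF} L. Brasco and G. Franzina, \emph{Convexity properties of Dirichlet integrals and Picone-type inequalities}, Kodai Math. J. \textbf{37} (2014), 769--799.

\bibitem[BK]{BK} H. Brezis and S. Kamin, \emph{Sublinear elliptic equations in $\R^n$}, Manuscripta Math. \textbf{74} (1992), 87--106.

\bibitem[CV1]{CV1} D. T. Cao and I. E. Verbitsky, \emph{Finite energy solutions of quasilinear elliptic equations with sub-natural growth terms}, Calc. Var. Partial Differential Equations \textbf{52} (2015), 529--546; arXiv:1409.4013.

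\bibitem[CV2]{CV2} D. T. Cao and I. E. Verbitsky, \emph{Nonlinear elliptic equations and intrinsic potentials of Wolff type}, J. Funct. Anal. \textbf{272} (2017), 112--165.

\bibitem[COV1]{COV1} C. Cascante, J. M. Ortega, and I. E. Verbitsky, \emph{Trace inequalities of Sobolev type in the upper triangle case}, Proc. London Math. Soc. \textbf{80} (2000), 391--414.

\bibitem[COV2]{COV2} C. Cascante, J. M. Ortega, and I. E. Verbitsky, \emph{On $L^p$--$L^q$ trace inequalities}, J. London Math. Soc. \textbf{74} (2006), 497--511.

\bibitem[GV]{GV} A. Grigor'yan and I. E. Verbitsky, \emph{Pointwise estimates of solutions to semilinear elliptic equations and inequalities}, J. Anal. Math. \textbf{137} (2019), 559--601.

\bibitem[Ha]{Ha} T. Hara, \emph{Quasilinear elliptic equations with sub-natural growth terms in bounded domains}, arXiv:2005.14377.

\bibitem[JMV]{JMV} B. J. Jaye, V. G. Maz'ya, and I. E. Verbitsky, \emph{Quasilinear elliptic equations and weighted Sobolev--Poincar\'e inequalities with distributional weights}, Adv. Math. \textbf{232} (2013), 513--542.

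\bibitem[KRU1]{KRU1} U. Kaufmann, H. Ramos Quoirin, and K. Umezu, \emph{Past and recent contributions to indefinite sublinear elliptic problems}, arXiv:2004.01284.

\bibitem[KRU2]{KRU2} U. Kaufmann, H. Ramos Quoirin, and K. Umezu, \emph{Uniqueness and positivity issues in a quasilinear indefinite problem}, arXiv:2007.09498.

\bibitem[Kin]{Kin} J. Kinnunen, \emph{The Hardy--Littlewood maximal function of a Sobolev function}, Israel J. Math. \textbf{100} (1997), 117--124.

\bibitem[Kr]{Kr} N. V. Krylov, \emph{Controlled Diffusion Processes}, Springer, 1980.

\bibitem[Le]{Le} D. L\'epingle, \emph{La variation d'ordre $p$ des semi-martingales}, Z. Wahrsch. Verw. Gebiete \textbf{36} (1976), 295--316.

\bibitem[LZ]{LZ} T. J. Lyons and W. Zheng, \emph{A crossing estimate for the canonical process on a Dirichlet space and a tightness result}, Ast\'erisque \textbf{157--158} (1988), 249--271.

\bibitem[MV]{MV} V. G. Maz'ya and I. E. Verbitsky, \emph{The Schr\"odinger operator on the energy space: boundedness and compactness criteria}, Acta Math. \textbf{188} (2002), 263--302.

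\bibitem[PV]{PV} N. C. Phuc and I. E. Verbitsky, \emph{Uniqueness of entire solutions to quasilinear equations of $p$-Laplace type}, arXiv:2208.13272.

\bibitem[PX]{PX} G. Pisier and Q. Xu, \emph{The strong $p$-variation of martingales and orthogonal series}, Probab. Theory Related Fields \textbf{77} (1988), 497--514.

\bibitem[SV]{SV} A. Seesanea and I. E. Verbitsky, \emph{Solutions to sublinear elliptic equations with finite generalized energy}, arXiv:1804.09255.

\bibitem[St]{St} E. M. Stein, \emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}, Princeton Univ. Press, 1993.

\end{thebibliography}
\end{document}
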